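# Bak–Sneppen systems, free boundaries and sharp thresholds on transitive graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Bak–Sneppen model the least fit site of a graph and its neighbours repeatedly receive new random fitnesses. We prove that on every infinite transitive graph, avalanches acquire an infinite mean range at exactly the threshold above which they can be infinite. This settles a problem recorded by Gillett, Meester and Nuyens, previously solved for $\mathbb Z^d$. We also show that the ball of radius $r$ determines the threshold up to an error polynomially small in $r$. For finite transitive graphs of bounded degree we prove that the fitnesses follow the solution of a free boundary problem uniformly in time, identify the limit of the stationary distribution, and show that equilibrium is reached in polynomial time.

## 1. Introduction and statement of the results

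Let $G$ be a finite graph with vertex set $V$, let $N=|V|$, and let $B(x)$ consist of the site $x$ and its neighbours. At time $n$ each site carries a fitness $\eta_n(x)\ge0$. Write $m_n$ for the smallest fitness and $X_n$ for the site that carries it. Step $n$ of the dynamics produces $\eta_{n+1}$ by *updating* the sites of $B(X_n)$, which receive new independent exponential fitnesses of mean one. Finite initial fitnesses are taken distinct, so ties never occur.

We denote by $\nu_b$ the law of $b$ plus a mean one exponential variable. The map $y\mapsto1-e^{-y}$ gives the customary model with uniform fitnesses, and takes $\nu_b$ to the uniform law on $[1-e^{-b},1]$.

Bak and Sneppen (1993) introduced this process on the cycle. In simulations the fitnesses settle into a uniform law on $[f_c,1]$, with $f_c\approx0.667$. Meester and Znamenski (2003) proved that the stationary law does not degenerate as $N\to\infty$. In their 2004 paper they reduced the identification of its limit to the equality of two thresholds for avalanches. Gillett, Meester and Nuyens (2006) defined both thresholds on an arbitrary transitive graph, and recorded their equality as expected but unproved. Hénard (2026) recently proved the equality on $\mathbb Z^d$ and obtained the stationary limit on discrete tori. Here we treat all transitive graphs, and we also describe the approach to equilibrium. The proofs do not use Hénard's results.

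Our scheme resembles that of Durrett and Remenik (2011), who studied another system in which the least fit particle is repeatedly erased. They let their system grow freely over short dyadic intervals, and after each one moved a boundary so as to restore the mass. The error per interval is of second order, uniformly in $N$. Our scheme runs along the fitness axis instead of the time axis. Uniformity in the graph then lets us pass between finite and infinite graphs.

Throughout, graphs are connected, locally finite and vertex-transitive, with at least two vertices. We fix a root $o$, put $N=\infty$ for infinite graphs, and set
$$\kappa=|B(o)|,\qquad c=\frac1{80\kappa^2}.$$

### 1.1 The critical threshold

On any such graph, let $\mathbb P^x$ be the law of the process started with fitness $0$ at $x$ and $+\infty$ elsewhere. The *$b$-avalanche from $x$* is this process run until the minimum exceeds $b$. Its duration, range set and range are
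$$D_b=\inf\{n\ge1:m_n>b\},\qquad \xi_b=\bigcup_{0\le n<D_b}B(X_n),\qquad R_b=|\xi_b|.$$
All three are non-decreasing in $b$. Moreover $D_0=1$, $R_0=\kappa$ and $R_b\le\kappa D_b$. Put
$$\chi(b)=\mathbb E^oR_b,\qquad S(b)=\mathbb E^oD_b,$$
and, when $G$ is infinite,
$$\theta(b)=\mathbb P^o(R_b=\infty),\qquad b_c=b_c(G)=\inf\{b:\theta(b)>0\}.$$
The problem mentioned above is whether $\chi(b)<\infty$ for every $b<b_c$.

**Theorem 1.** *Let $G$ be an infinite transitive graph. Then $1/\kappa\le b_c\le80\kappa$, and for every $b<b_c$,*
$$\frac1{b_c-b}\le\chi(b)\le\frac{80\kappa^2}{b_c-b}. \tag{1.1}$$
*For these $b$ the duration $D_b$ has an exponential tail, and $S(b)=\exp\int_0^b\chi(s)\,ds$. In particular, the thresholds for infinite mean range, infinite mean duration and infinite avalanches coincide.*

No amenability, unimodularity or growth condition is needed. Because the constants in (1.1) depend only on the degree, we can compare different graphs.

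**Theorem 2.** *There are $C,\alpha>0$, depending only on $\kappa$, such that any two infinite transitive graphs $G$ and $H$ with isomorphic rooted balls of radius $r\geq1$ satisfy*
$$|b_c(G)-b_c(H)|\le Cr^{-\alpha}.$$

This is a quantitative counterpart of Schramm's locality conjecture for percolation, which was proved by Easo and Hutchcroft (2023). In percolation one-dimensional graphs have to be excluded, whereas here they are allowed. For example, the threshold of the cylinder $\mathbb Z\times(\mathbb Z/n\mathbb Z)$ converges to that of $\mathbb Z^2$.

### 1.2 The hydrodynamic limit and its free boundary

Let $G_N$ be finite transitive graphs with $N$ vertices, where $N\to\infty$ along some sequence, and let $G$ be an infinite transitive graph. We write $G_N\to G$ if, for every $r$, the rooted balls of radius $r$ in $G_N$ and $G$ are eventually isomorphic. Every sequence of bounded degree has a subsequence that converges in this sense. Quantities with a subscript $N$ refer to $G_N$, and $\chi,S,\theta,b_c$ refer to $G$.

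Start from independent fitnesses of law $\nu_0$ and measure time in units of $N$ steps. Suppose that at time $t$ the fitnesses have a density $f(t,\cdot)$ supported to the right of a boundary $\gamma(t)$. An avalanche started at the boundary lasts $S(\gamma(t))$ steps on average, and its net effect is to move one site from the boundary into the bulk. This suggests the problem
$$\partial_tf(t,y)=\frac{f(t,y)}{S(\gamma(t))}\ \text{ for }y>\gamma(t),\qquad f(t,y)=0\ \text{ for }y\le\gamma(t),\qquad\int_{\gamma(t)}^\infty f(t,y)\,dy=1,$$
with $\gamma$ continuous and increasing, $\gamma(0)=0$ and $f(0,y)=e^{-y}$ for $y>0$.

The first equation keeps $f(t,\cdot)$ proportional to $e^{-y}$ above the boundary. Hence $f(t,\cdot)$ is the density of $\nu_{\gamma(t)}$, where
$$\int_0^{\gamma(t)}S(b)\,db=t. \tag{1.2}$$
This is the gap equation of Paczuski, Maslov and Bak (1996). Theorem 1 gives $b_c/(b_c-b)\le S(b)<\infty$ for $b<b_c$. So $\gamma$ is an increasing bijection from $[0,\infty)$ onto $[0,b_c)$.

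**Theorem 3.** *Suppose $G_N\to G$, and start the process on $G_N$ from independent fitnesses of law $\nu_0$. For every $\ell\ge1$,*
$$\lim_{N\to\infty}\ \sup_{n\ge0}\ \max_{|W|=\ell}\ \Big\|\mathbb P\big((\eta_n(x))_{x\in W}\in\cdot\,\big)-\nu_{\gamma(n/N)}^{\otimes\ell}\Big\|_{TV}=0 .$$

The case $\ell=2$ gives a law of large numbers for the empirical measure. The main point is the supremum over all times. The critical product law appears as soon as $n/N$ is large, and the system does not drift away from it afterwards.

### 1.3 Equilibrium of the finite system

**Theorem 4.**

*(a) There is an integer $C$, depending only on $\kappa$, with the following property. On every finite transitive graph the process has a unique stationary distribution $\pi$, and from every initial configuration*
$$\|\mathbb P(\eta_n\in\cdot)-\pi\|_{TV}\le2^{-\lfloor n/N^C\rfloor}.$$

*(b) Suppose $G_N\to G$ and fix $\ell$. Under $\pi_N$, the law of the fitnesses at $\ell$ distinct sites converges in total variation to $\nu_{b_c}^{\otimes\ell}$, uniformly in the choice of sites.*

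*(c) Suppose $G_N\to G$. Then $\pi_N(\min\eta>b)\to1/S(b)$ for $b<b_c$, while for $b>b_c$,*
$$\frac1N\log\pi_N(\min\eta>b)\longrightarrow-\int_{b_c}^b\theta(s)\,ds .$$

For tori, the stationary limit in (b) is due to Hénard (2026). To our knowledge, Theorems 3 and 4(a) are new even for the cycle. Our exponent $C$ is far from the values suggested by simulation: Fish and Veerman (2021) report an equilibration time of order $N^3$ on the cycle.

The four theorems are proved in order in Sections 2 to 5.

## 2. Proof of Theorem 1

### 2.1 Outline of the proof

We cut the fitness axis into slices $(b,b+\delta]$. When a $b$-avalanche ends, call a site *dangerous* if its fitness lies in this slice. The term is borrowed from Durrett and Remenik (2011). A $(b+\delta)$-avalanche is a string of $b$-avalanches which continues as long as there is a dangerous site.

This gives two approximations. For an upper bound, we pretend that every dangerous site gets to start an avalanche. For a lower bound, we keep only the first of these avalanches.

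The difficulty with the lower bound is that the new avalanche might stay almost entirely inside the old one. Lemma 2.3 rules this out on every transitive graph, provided the new avalanche is at least as large as the old one. We apply it to the mass $M(b,h)=\mathbb E^o(1-e^{-hR_b})$, in which $h$ plays the role of the ghost field of Aizenman and Barsky (1987). Across each slice this mass grows, and we lower $h$ to remove the gain. The resulting boundary recedes at a speed bounded below. When it reaches $h=0$, the conserved mass is carried by infinite avalanches.

Until the final proof of this section, the graph may be finite or infinite.

### 2.2 Restarting the process

The facts in this subsection come from Meester and Znamenski (2003, 2004). Suppose the initial fitnesses are independent, each being either deterministic or of law $\nu_{Y_0(x)}$. Put $Y_0(x)=0$ in the first case. Call a site *random* if it is of the second kind or has already been updated. Define $\mathcal H_n=\sigma(X_j,m_j:j<n)$ and
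$$Y_{n+1}(x)=\begin{cases}0,&x\in B(X_n),\\ Y_n(x)\vee m_n,&x\notin B(X_n).\end{cases} \tag{2.1}$$

**Lemma 2.1.**

*(a) Given $\mathcal H_n$, the fitnesses of the random sites at time $n$ are independent, with laws $\nu_{Y_n(x)}$. If $b$ is $\mathcal H_n$-measurable and we also condition on $m_n>b$, they are independent with laws $\nu_{Y_n(x)\vee b}$.*

*(b) Let $T$ be a stopping time, let $b\le m_T$ be known at time $T$, and let $T'=\inf\{n>T:m_n>b\}$. Condition on $T<\infty$ and on the process up to time $T$. Then $T'-T$, the set of sites updated in steps $T,\dots,T'-1$, and their fitnesses at time $T'$ are distributed as for a $b$-avalanche from $X_T$.*

*(c) Under $\mathbb P^o$, $D_b$ is almost surely finite on $\{R_b<\infty\}$. Given $\{D_b=n\}$ and $\mathcal H_n$, the fitnesses on $\xi_b$ at time $n$ are independent with law $\nu_b$.*

*Proof.* Conditioning independent variables on the location and value of their minimum leaves the others independent, each conditioned to exceed that value. Part (a) follows by induction from the lack of memory of the exponential law.

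In (b), all sites other than $X_T$ have fitness above $b$ at time $T$. They cannot be minimal before $T'$ unless they are first updated, so their values at time $T$ may be replaced by $+\infty$.

For (c), suppose at most $r$ sites have fitness at most $b$. With probability $e^{-b\kappa r}$ the next $r$ steps draw only values above $b$, and then the avalanche ends. Hence $\mathbb P^o(D_b=\infty,R_b\le r)=0$. Finally, $\{D_b=n\}$ is the intersection of $\{m_n>b\}$ with an event of $\mathcal H_n$ on which $Y_n\le b$, so (a) applies. ∎

Thus the times at which the minimum exceeds $b$ cut the trajectory into successive $b$-avalanches. By transitivity, their pairs (range, duration) are i.i.d.

### 2.3 The upper approximation

The identity in part (c) below is classical; see Paczuski, Maslov and Bak (1996) and Meester and Znamenski (2004).

**Lemma 2.2.**

*(a) The function $1/\chi$ is $1$-Lipschitz on $[0,\infty)$, with the convention $1/\infty=0$.*

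*(b) Given $b_0,L<\infty$, there is $\lambda=\lambda(\kappa,b_0,L)>0$ such that $\mathbb E^oe^{\lambda D_b}\le2$ whenever $b\le b_0$ and $\chi(b)\le L$.*

*(c) If $\chi(b)<\infty$, then $S(b)=\exp\int_0^b\chi(s)\,ds$.*

*Proof.* Suppose $\delta\chi(b)<1$, and consider the successive $b$-avalanches under $\mathbb P^o$. Let $R^i$ and $D^i$ be the range and duration of the $i$th one, and let $Z^i$ be the number of dangerous sites in its range set when it ends. By Lemma 2.1 these triples are i.i.d. Given $(R^i,D^i)$, the variable $Z^i$ is binomial with parameters $R^i$ and $1-e^{-\delta}\le\delta$.

The $(b+\delta)$-avalanche ends as soon as a $b$-avalanche ends with no dangerous site present. Until then, each $b$-avalanche after the first begins by erasing a dangerous site. So at most $1+\sum_{j\le i}(Z^j-1)$ dangerous sites remain after the $i$th one. Let $J$ be the first $i$ with $\sum_{j\le i}(Z^j-1)=-1$. Then
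$$R_{b+\delta}\le\sum_{i\le J}R^i,\qquad D_{b+\delta}\le\sum_{i\le J}D^i. \tag{2.2}$$
Since $\mathbb EJ=1/(1-\mathbb EZ^1)$, Wald's identity gives
$$\chi(b+\delta)\le\frac{\chi(b)}{1-\delta\chi(b)},\qquad S(b+\delta)\le\frac{S(b)}{1-\delta\chi(b)}. \tag{2.3}$$
The first inequality says that $1/\chi(b+\delta)\ge1/\chi(b)-\delta$, which is trivially true when $\delta\chi(b)\ge1$. This proves (a).

Now suppose $\delta\chi(b)\le1/2$ and $\mathbb Ee^{\lambda D^1}\le2$. Then $\lambda<1$ and $\mathbb ED^1\le1/\lambda$. The variables $W^i=Z^i-1+\lambda D^i/4$ satisfy $\mathbb EW^i\le-1/4$ and $|W^i|\le(\kappa+2)D^i$. By Taylor's formula there is $\beta\in(0,\log2]$, depending only on $\lambda$ and $\kappa$, with $\mathbb Ee^{\beta W^i}\le1$. Stopping the supermartingale $\exp(\beta\sum_{j\le i}W^j)$ at $J$ yields
$$\mathbb E\exp\Big(\frac{\beta\lambda}4\sum_{i\le J}D^i\Big)\le e^\beta\le2. \tag{2.4}$$
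To obtain (b), start from $D_0=1$ and $\lambda=\log2$, cut $[0,b]$ into $\lceil2Lb_0\rceil$ equal slices, and apply (2.2) and (2.4) to each.

For (c), note that $D_{b+\delta}\ge D^1+\mathbf 1_{\{Z^1\ge1\}}D^2$. Therefore
$$S(b+\delta)\ge S(b)\big(1+\mathbb E^o(1-e^{-\delta R_b})\big).$$
Together with (2.3), this shows that on $\{\chi<\infty\}$ the function $\log S$ is locally Lipschitz with right derivative $\chi$. Also $S(0)=1$. ∎

### 2.4 Escape from thick sets

Call a finite nonempty set *thick* if it is a union of sets $B(x)$. Finite range sets are thick. A kernel $p:V\times V\to[0,1]$ is *invariant* if $p(gx,gy)=p(x,y)$ for every automorphism $g$.

**Lemma 2.3.** *Let $A$ be thick, with $|A|\le2N/3$. Let $p$ be an invariant kernel whose rows have sum $r$, where $|A|\le r<\infty$. Then*
$$\sum_{x\in A}\sum_{y\notin A}p(x,y)\ge2c\,|A|\,r .$$

Thickness cannot be dropped. On $\mathbb Z\times(\mathbb Z/n\mathbb Z)$, let $A$ be one fibre, and let $p(x,y)$ indicate that $x$ and $y$ lie in the same fibre. Then the sum vanishes. The proof is in the spirit of the fact that a set almost closed under multiplication is close to a subgroup; see Fournier (1977).

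*Proof.* Let $A_0$ be the set of $x\in A$ with $\sum_{y\notin A}p(x,y)\le r/20$. It suffices to prove that $|A\setminus A_0|\ge|A|/(2\kappa^2)$. Suppose not. Then in particular $|A\setminus A_0|<|A|/8$.

Write $p_x=p(x,\cdot)$. Since $A_0$ is nonempty and $p\le1$, we have $|A|\ge0.95\,r$. For $x\in A_0$,
$$\|p_x-\mathbf 1_A\|_1=2\sum_{y\notin A}p(x,y)+|A|-r\le0.1\,r. \tag{2.5}$$
So $A_0$ has diameter at most $0.2$ in the invariant pseudometric $\rho(x,z)=\|p_x-p_z\|_1/r$.

By thickness, at least $|A|/\kappa$ sites $x$ satisfy $B(x)\subseteq A$. Fewer than $|A|/(2\kappa)$ sites $x$ have $B(x)$ meeting $A\setminus A_0$. Hence $B(x_0)\subseteq A_0$ for some $x_0$. Every edge is the image of an edge at $x_0$ under an automorphism, so
$$\rho(z,z')\le0.2\quad\text{whenever }z\text{ and }z'\text{ are adjacent.} \tag{2.6}$$
Also, by (2.5) and invariance, every automorphism $g$ satisfies
$$\Big|\frac{|A\,\triangle\,gA|}r-\rho(x_0,gx_0)\Big|\le0.2. \tag{2.7}$$

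Some automorphism $g$ has $|A\cap gA|\le\frac23|A|$. If the graph is infinite, move $A$ far away. If it is finite, the average of $|A\cap gA|$ over all automorphisms is $|A|^2/N$. For such a $g$, (2.7) gives
$$\rho(x_0,gx_0)\ge\tfrac23\cdot0.95-0.2>0.4.$$
Following a path from $x_0$ to $gx_0$ and using (2.6), we find a site $z$ with $0.4<\rho(x_0,z)\le0.6$.

Choose an automorphism $g'$ with $g'x_0=z$. The sets $A_0$ and $g'A_0$ lie within $\rho$-distance $0.2$ of $x_0$ and $z$ respectively, so they are disjoint. Consequently $|A\cap g'A|\le2|A\setminus A_0|<|A|/4$, and $|A\,\triangle\,g'A|>\frac32|A|>r$. But (2.7) gives $|A\,\triangle\,g'A|\le0.8\,r$, a contradiction. ∎

### 2.5 The lower approximation and proof of the theorem

To treat finite and infinite graphs together, put $\bar R_b=\infty$ if $R_b>2N/3$, and $\bar R_b=R_b$ otherwise. Extend the definition of $\theta$ to finite graphs by $\theta(b)=\mathbb P^o(\bar R_b=\infty)$. For $h>0$ let
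$$M(b,h)=\mathbb E^o\big(1-e^{-h\bar R_b}\big).$$
This function is non-decreasing in both variables and concave in $h$, and $M(b,0+)=\theta(b)$. With the convention $\infty\, e^{-\infty}=0$, we have $\partial_hM=\mathbb E^o(\bar R_be^{-h\bar R_b})\le1/h$.

**Lemma 2.4.** *For all $b\ge0$ and $\delta,h>0$,*
$$M(b+\delta,h)\ge M(b,h)+c\,\delta\,M(b,h)\,\partial_hM(b,h)-\frac{\delta^2}{2h^2}.$$

*Proof.* Condition on $\xi_b=A$, where $\bar R_b=r<\infty$. By Lemma 2.1(c), there is a dangerous site with probability $1-e^{-\delta r}$, and the least fit one is uniformly distributed on $A$. It starts a $b$-avalanche whose range set $\xi'$ is contained in $\xi_{b+\delta}$. Define $\bar R'$ from $\xi'$ in the same way as $\bar R_b$ from $\xi_b$. By transitivity, $\bar R'$ is independent of $A$ and of the starting site.

Suppose $\bar R'=r'$ with $r\le r'<\infty$. By concavity,
$$e^{-h\bar R_b}-e^{-h\bar R_{b+\delta}}\ge e^{-hr}\big(1-e^{-h|\xi'\setminus A|}\big)\ge e^{-hr}(1-e^{-hr'})\frac{|\xi'\setminus A|}{r'}.$$
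Apply Lemma 2.3 to $p(x,y)=\mathbb P^x(y\in\xi_b\mid R_b=r')$. It shows that the last fraction has conditional mean at least $2c$. If instead $\bar R'=\infty$, the left side equals $e^{-hr}$.

Let $\bar R,\bar R'$ be independent copies of $\bar R_b$, and put $\psi(r,r')=re^{-hr}(1-e^{-hr'})$. Using $1-e^{-\delta r}\ge\delta r-\delta^2r^2/2$ and $r^2e^{-hr}\le h^{-2}$, we get
$$M(b+\delta,h)-M(b,h)\ge2c\,\delta\,\mathbb E\big(\psi(\bar R,\bar R');\,\bar R\le\bar R'\big)-\frac{\delta^2}{2h^2}.$$
The function $r/(e^{hr}-1)$ is decreasing, so $\psi(r,r')\ge\psi(r',r)$ for $r\le r'$. The expectation is therefore at least $\frac12\mathbb E\psi(\bar R,\bar R')=\frac12M\,\partial_hM$. ∎

**Proposition 2.5.** *On every transitive graph, for all $b\ge0$ and $h>0$,*
$$\theta\Big(b+\frac h{c\,M(b,h)}\Big)\ge M(b,h).$$

*Proof.* Let $\mu=M(b,h)$ and $T=h/(c\mu)$. Fix $0<s<T$, and put $h_*=h-c\mu s>0$. Cut $[b,b+s]$ into $2^k$ slices of width $\delta=s2^{-k}$, and define
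$$b_j=b+j\delta,\qquad h_j=h-c\mu j\delta,\qquad M_j=M(b_j,h_j).$$
Let $w_j=\partial_hM(b_j,h_{j+1})\le1/h_*$. By concavity, $M(b_j,h_{j+1})\ge M_j-c\mu\delta w_j$. Lemma 2.4 at the point $(b_j,h_{j+1})$ then gives
$$M_{j+1}\ge(M_j-c\mu\delta w_j)(1+c\delta w_j)-\frac{\delta^2}{2h_*^2}\ge M_j+c\delta w_j(M_j-\mu)-\frac{\delta^2}{h_*^2}.$$
So the deficits $e_j=(\mu-M_j)^+$ satisfy $e_0=0$ and $e_{j+1}\le(1+\delta/h_*)e_j+\delta^2/h_*^2$. It follows that
$$e_{2^k}\le2^{-k}s^2h_*^{-2}e^{s/h_*}.$$
Letting $k\to\infty$, we obtain $M(b+T,h_*)\ge M(b+s,h_*)\ge\mu$. Finally let $s\uparrow T$, so that $h_*\downarrow0$. ∎

*Proof of Theorem 1.* On an infinite graph, $M(b,h)/h\uparrow\chi(b)$ as $h\downarrow0$, whether or not $\chi(b)$ is finite. Since $M(b,h)>0$, Proposition 2.5 gives
$$b_c\le b+\frac1{c\,\chi(b)}\qquad\text{for all }b\ge0. \tag{2.8}$$
This is the upper bound in (1.1), and at $b=0$ it gives $b_c\le80\kappa$.

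The function $1/\chi$ is $1$-Lipschitz and vanishes on $(b_c,\infty)$. This gives the lower bound in (1.1), and also $b_c\ge1/\kappa$. The remaining claims follow from Lemma 2.2(b), (c) and the inequality $R_b\le\kappa D_b$. ∎

## 3. Proof of Theorem 2

The set updated so far in an avalanche is connected and contains the origin, and its radius grows by at most one per step. Hence:

$$\text{the laws of }R_b\wedge r\text{ and of }D_b\wedge r\text{ depend only on the rooted ball of radius }r. \tag{3.1}$$

To use this we need a second moment estimate.

**Lemma 3.1.** *If $\delta\chi(b)\le1/2$, then $\mathbb E^oR_{b+\delta}^2\le8\,\mathbb E^oR_b^2$.*

*Proof.* Let $U=\sum_{i\le J}R^i$, as in (2.2). Then $\delta\,\mathbb EU\le2\delta\chi(b)\le1$. Also $\mathbb EU^2<\infty$, by Lemma 2.2(b) and (2.4).

The walk defining $J$ moves down by at most one at each step. So $U=R^1+U_1+\dots+U_{Z^1}$, where the $U_i$ are independent copies of $U$, independent of $(R^1,Z^1)$. Dropping superscripts,
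$$\mathbb EU^2=\mathbb ER^2+2\,\mathbb E(RZ)\,\mathbb EU+\mathbb E(Z(Z-1))\,(\mathbb EU)^2+\mathbb EZ\,\mathbb EU^2.$$
Here $\mathbb E(RZ)\le\delta\,\mathbb ER^2$, $\mathbb E(Z(Z-1))\le\delta^2\,\mathbb ER^2$ and $\mathbb EZ\le1/2$. Thus $\mathbb EU^2\le4\,\mathbb ER^2+\frac12\mathbb EU^2$. ∎

*Proof of Theorem 2.* Both thresholds are at most $80\kappa$, so we may assume $r\ge\kappa^2$. Unmarked quantities refer to $G$.

Define $b_j$ by $b_c-b_j=(1-c/2)^jb_c$. By (1.1), $(b_{j+1}-b_j)\chi(b_j)\le1/2$. Lemma 3.1 therefore gives $\mathbb E^oR_{b_j}^2\le8^j\kappa^2$.

Take the largest $j$ with $8^j\kappa^2\le r$. By (3.1), the bound $\chi\ge2$ and (1.1),
$$\chi_H(b_j)\ge\mathbb E^o(R_{b_j}\wedge r)\ge\chi(b_j)-\frac{\mathbb E^oR_{b_j}^2}r\ge\frac{\chi(b_j)}2\ge\frac1{2(b_c-b_j)}.$$
Now apply (2.8) on $H$:
$$b_c(H)\le b_j+\frac2c(b_c-b_j)\le b_c(G)+\frac{160\kappa}c\Big(1-\frac c2\Big)^j.$$
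The last term is at most $Cr^{-\alpha}$, with $\alpha=-\log(1-c/2)/\log8$. Exchanging $G$ and $H$ completes the proof. ∎

## 4. Proof of Theorem 3

By Lemma 2.1(a), it is enough to show that $Y_n(o)$ is close to $\gamma(n/N)$. We first transfer Theorem 1 to the graphs $G_N$, and then bound $Y_n$ from both sides.

### 4.1 Avalanches on large finite graphs

On a finite graph, call an avalanche *spanning* if its range set is $V$. Let $q(b)=\mathbb P^o(\xi_b=V)$.

**Lemma 4.1.** *On a finite transitive graph, for $a<b$,*
$$q(b)\ge\theta(a)\Big[1-N\exp\Big(-\frac N3\int_a^b\theta(s)\,ds\Big)\Big].$$

*Proof.* The kernel $p_s(x,y)=\mathbb P^x(y\in\xi_s,\,R_s>2N/3)$ is invariant. Its entries are at most $\theta(s)$, and its row sums are at least $2N\theta(s)/3$. By transitivity all its column sums are equal, so they equal the row sums. Hence, whenever $|A|>2N/3$,
$$\sum_{x\in A}p_s(x,y)\ge N\theta(s)/3\qquad\text{for every }y.$$

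Condition on the history of an $s$-avalanche with range set $A$, where $|A|>2N/3$, and let $y\notin A$. Consider only the first dangerous site, as in Lemma 2.4. The probability that $y\in\xi_{s+\delta}$ is at least
$$\frac{1-e^{-\delta|A|}}{|A|}\cdot\frac{N\theta(s)}3\ge(1-e^{-\delta N})\frac{\theta(s)}3.$$
Apply this to $2^k$ equal slices of $[a,b]$ and let $k\to\infty$. We get
$$\mathbb P^o(R_a>2N/3,\ y\notin\xi_b)\le\theta(a)\exp\Big(-\frac N3\int_a^b\theta(s)\,ds\Big).$$
Now sum over $y$. ∎

For the rest of this section we assume $G_N\to G$.

**Proposition 4.2.**

*(a) If $b<b_c$, then $\limsup_N\mathbb E_N^oD_b^2<\infty$ and $S_N(b)\to S(b)$.*

*(b) If $a<b$, then $\liminf_Nq_N(b)\ge\theta(a)$. In particular, $\liminf_Nq_N(b)>0$ for $b>b_c$.*

*Proof.* (a) Let $L=\chi(b)+1$, which is finite by Theorem 1. Suppose $\chi_N(b)>L$ for infinitely many $N$. By Lemma 2.2(a), for these $N$ there is $b_N<b$ with $\chi_N(b_N)=L$. By Lemma 2.2(b), $\mathbb E_N^oR_{b_N}^2\le K$ for some $K$ independent of $N$. Fix $r>K$. For large $N$, (3.1) gives
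$$L\le\mathbb E_N^o(R_b\wedge r)+K/r<\chi(b)+1,$$
a contradiction. So $\chi_N(b)\le L$ eventually, and Lemma 2.2(b) bounds the second moments of $D_b$. The convergence of $S_N(b)$ follows from (3.1) and uniform integrability.

(b) We may assume $\theta(a)>0$. Choose $a'\in(a,b)$ and $0<h<c\,\theta(a)(a'-a)$. By (3.1), $M_N(a,h)\to M(a,h)\ge\theta(a)$. Proposition 2.5, applied on $G_N$, gives $\liminf_N\theta_N(a')\ge\theta(a)$. Now apply Lemma 4.1 to $[a',b]$. ∎

### 4.2 Renewals and records

Fix a finite graph and a level $a$ with $q(a)>0$. Let $\mathbb Q_a$ be the law of the process started from $\nu_a^{\otimes V}$. Under $\mathbb Q_a$, let $\Sigma_a$ be the time at which the first spanning $a$-avalanche ends. Wald's identity gives
$$\mathbb E\Sigma_a=S(a)/q(a). \tag{4.1}$$
By Lemma 2.1(b), the corresponding waiting time has the same law after any stopping time at which the minimum exceeds $a$.

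For any initial condition, call the end of a spanning $a$-avalanche a *renewal*. The event that $i$ is a renewal is the intersection of $\{m_i>a\}$ with an event of $\mathcal H_i$ on which all sites are random and $Y_i\le a$. By Lemma 2.1(a), given this event the process from time $i$ on has law $\mathbb Q_a$.

Let $\sigma_b=\min\{n\ge0:m_n>b\}$. Under $\mathbb Q_0$, the same argument shows that given $\sigma_a=i$, the process from time $i$ on has law $\mathbb Q_a$.

Finally, let $s_0<s_1<\cdots$ be the record values of the sequence $(m_n)$. At the time when $s_i$ is beaten, Lemma 2.1(a) shows that under $\mathbb Q_a$ the $N$ fitnesses are conditionally independent with law $\nu_{s_i}$. So the records form a Poisson process of rate $N$ on $(a,\infty)$. By Lemma 2.1(b), a record of value $s$ stands for a conditionally independent time distributed as $D_s$. This description of the records is valid for every $a\ge0$.

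### 4.3 Bounds on $Y_n$ and proof of the theorem

From now on $\mathbb P$ denotes the law $\mathbb Q_0$ on $G_N$, so $Y_0\equiv0$.

**Lemma 4.3.** *Let $b<b_c$. Then $\sigma_b/N\to\int_0^bS(s)\,ds$ in probability, and*
$$\sup_n\mathbb P\big(Y_n(o)\le b,\ n>\sigma_b\big)=O(1/N).$$

*Proof.* By the description of the records, $\sigma_b$ is compound Poisson. Its mean is $N\int_0^bS_N(s)\,ds$ and its variance is $N\int_0^b\mathbb E_N^oD_s^2\,ds$. The first claim follows from Proposition 4.2(a) and Chebyshev's inequality.

On $\{n>\sigma_b\}$, let $n-i$ be the last time before $n$ at which the minimum exceeded $b$. A given value of $i$ has probability at most $\mathbb P_N^o(D_b\ge i)$. By (2.1), every site with $Y_n(x)\le b$ was updated in one of the last $i$ steps, so there are at most $\kappa i$ such sites. By symmetry,
$$N\,\mathbb P\big(Y_n(o)\le b,\ n>\sigma_b\big)\le\kappa\sum_{i\ge1}i\,\mathbb P_N^o(D_b\ge i)\le\kappa\,\mathbb E_N^oD_b^2 .$$
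This is bounded, by Proposition 4.2(a). ∎

**Lemma 4.4.** *Let $b>b_c$. There is $\varepsilon>0$ such that, for large $N$,*
$$\sup_n\mathbb P\big(\max_xY_n(x)>b\big)\le e^{-\varepsilon N}.$$

*Proof.* We first bound $\mathbb P(m_j>b)$. Fix $a\in(b_c,b)$, and count $\sigma_a$ as a renewal at level $a$. If $m_j>b$, then there is a last renewal $i\le j$. Decomposing according to $i$,
$$\mathbb P(m_j>b)\le\sum_{i\le j}\mathbb Q_a(m_{j-i}>b,\ \Sigma_a>j-i)\le\mathbb E_{\mathbb Q_a}\#\{l<\Sigma_a:m_l>b\}.$$

Under $\mathbb Q_a$, let $K$ be the index of the first spanning $a$-avalanche, and let $\Pi$ be the number of records in $(a,b]$. Then $K$ is geometric with parameter $q_N(a)$, and $\Pi$ is Poisson with mean $N(b-a)$.

Every time $l$ counted above is the starting time of one of the first $K$ avalanches. It is preceded by all $\Pi$ records, each of which also starts an $a$-avalanche. So the count is at most $K\mathbf 1_{\{K>\Pi\}}$. With $v=N(b-a)/2$, its mean is at most
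$$\mathbb E_{\mathbb Q_a}(K;K>v)+v\,\mathbb Q_a(\Pi\le v).$$
By Proposition 4.2(b), $q_N(a)$ is bounded away from zero for large $N$, so both terms are exponentially small. Thus, for some $\varepsilon>0$ and all large $N$,
$$\sup_j\mathbb P(m_j>b)\le e^{-3\varepsilon N}. \tag{4.2}$$

Next choose $0\le a_-<b_c<a_+<b$ with $a_+-a_-<\varepsilon$. If $Y_n(x)>b$, then by (2.1) there is $j<n$ such that $m_j>b$ and $x$ is not updated in steps $j,\dots,n-1$. In particular, no spanning $a_+$-avalanche is completed between times $j$ and $n$. By (4.1) and (4.2),
$$\mathbb P\big(\max_xY_n(x)>b\big)\le\sum_{j<n}\mathbb P(m_j>b)\,\mathbb Q_{a_+}(\Sigma_{a_+}>n-j)\le e^{-3\varepsilon N}\frac{S_N(a_+)}{q_N(a_+)}.$$
Since $\chi_N\le N$, Lemma 2.2(c) gives $S_N(a_+)\le S_N(a_-)e^{\varepsilon N}$. By Proposition 4.2, the ratio $S_N(a_-)/q_N(a_+)$ stays bounded. ∎

*Proof of Theorem 3.* We have $\|\nu_a-\nu_b\|_{TV}\le|a-b|\wedge1$. By Lemma 2.1(a) and symmetry, the distance in the theorem is therefore at most
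$$\ell\;\mathbb E\big(|Y_n(o)-\gamma(n/N)|\wedge1\big).$$
Put $\gamma(\infty)=b_c$, so that $\gamma$ is continuous on $[0,\infty]$. By compactness, it suffices to prove that $Y_n(o)\to\gamma(t)$ in probability along any subsequence with $n=n(N)$ and $n/N\to t\in[0,\infty]$.

If $0\le b<\gamma(t)$, then (1.2) and Lemma 4.3 give $\mathbb P(n>\sigma_b)\to1$. The second part of that lemma then gives $\mathbb P(Y_n(o)\le b)\to0$.

If $t<\infty$ and $\gamma(t)<b<b_c$, then $\mathbb P(n\le\sigma_b)\to1$, and $Y_n(o)\le b$ on this event.

If $t=\infty$ and $b>b_c$, then $\mathbb P(Y_n(o)>b)\to0$ by Lemma 4.4. ∎

## 5. Proof of the results on equilibrium

In this section $C,C_1,C_2,\dots$ depend only on $\kappa$. Since $N\ge2$, constant factors can be absorbed into powers of $N$. The key step is to find a level at which spanning avalanches are neither too rare nor too long.

**Lemma 5.1.** *Every finite transitive graph has a level $a\le C$ with $q(a)\ge1/(2N)$ and $S(a)\le N^C$.*

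*Proof.* Since $R_b\le N$, we have $M(b,1/N)\ge\chi(b)/(2N)$. By Proposition 2.5,
$$N\theta(s)\ge\frac{\chi(b)}2\qquad\text{whenever }s\ge b+\frac2{c\,\chi(b)}. \tag{5.1}$$
Taking $b=0$ shows that $N\theta(1/c)\ge1$. Also $M(0,1)\ge1/2$, so the same proposition gives $\theta(2/c)\ge1/2$.

Put $I(b)=N\int_0^b\theta(s)\,ds$, and define $a_0<a$ by
$$I(a_0)=1/c,\qquad I(a)=1/c+6\log N.$$
The bound $\theta(2/c)\ge1/2$ shows that $a\le C$.

We claim that $N\theta(a_0)\ge1$. If $a_0\ge1/c$, this was shown above. Otherwise it follows from $1/c=I(a_0)\le a_0N\theta(a_0)$. Lemma 4.1 now gives
$$q(a)\ge N^{-1}(1-N^{-1})\ge1/(2N).$$

It remains to bound $S(a)$. The function $\chi$ is continuous and non-decreasing, with values in $[2,N]$. So $[0,a]$ splits into at most $\log_2N$ intervals, on each of which $2^j\le\chi<2^{j+1}$ for some $j$. On such an interval, (5.1) gives $N\theta\ge2^{j-1}\ge\chi/4$, except on an initial piece of length at most $2^{1-j}/c$. That piece contributes at most $4/c$ to $\int\chi$. By Lemma 2.2(c),
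$$\log S(a)\le4I(a)+\frac4c\log_2N\le C\log N .$$
∎

*Proof of Theorem 4(a).* If $N=\kappa$, every step updates all sites and there is nothing to prove. Assume $N>\kappa$, take $a$ from Lemma 5.1, and start from a deterministic configuration.

We first bound the time of the first renewal at level $a$. When a record $s_i$ is beaten, the random sites carry conditionally independent fitnesses of law $\nu_{s_i}$. With conditional probability at least $e^{-1}$ they all exceed $s_i+1/N$. In that case $s_{i+1}$ either is one of the $N$ initial fitnesses or exceeds $s_i+1/N$. This can happen for at most $N+Na+1$ indices with $s_i\le a$. So the mean number of records in $[0,a]$ is at most $e(N+Na+1)$.

Each of these records stands for a time of conditional mean at most $S(a)$. By (4.1), the first renewal $\tau$ satisfies
$$\mathbb E\tau\le e(N+Na+1)S(a)+S(a)/q(a)\le N^{C_1}.$$
The gaps between later renewals are i.i.d. copies of $\Sigma_a$, independent of $\tau$, with mean at most $N^{C_1}$.

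Given that the last renewal up to time $n$ occurs at time $i$, the law of $\eta_n$ is $\mathbb Q_a(\eta_{n-i}\in\cdot\mid\Sigma_a>n-i)$. This law does not depend on the initial configuration. To compare two initial configurations, it is therefore enough to couple their renewal sequences so that they meet and agree from then on.

An $a$-avalanche has duration one with probability $u=e^{-a\kappa}$, and such an avalanche is not spanning. Hence $\Sigma_a=\Gamma+\Sigma'$, where $\Gamma$ counts the initial run of avalanches of duration one. We have $\mathbb P(\Gamma=j)=(1-u)u^j$, and $\Sigma'$ is independent of $\Gamma$. Since $a\le C$ and $1-u\ge q(a)$, we also have $u(1-u)\ge N^{-C_2}$.

For corresponding gaps in the two sequences, use the same value of $\Sigma'$. Couple the two copies of $\Gamma$ so that they equal $(0,1)$ and $(1,0)$ with probability $u(1-u)$ each, and agree otherwise. The difference between corresponding renewal times is then a lazy simple random walk. Once it hits zero, use identical gaps.

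By Markov's inequality, the initial difference is at most $20N^{C_1}$ in absolute value with probability at least $0.9$. From there the walk hits zero within $N^{C_3}$ steps with probability at least $0.9$, by the usual hitting time estimate for simple random walk. By Markov's inequality again, these steps are completed before time $N^{C_4}$ with probability at least $0.9$. We take $C_4$ to be an integer.

So at time $N^{C_4}$, the laws started from any two configurations are within distance $1/2$ in total variation. The $N^{C_4}$-step kernel thus contracts total variation by a factor $1/2$. This gives the existence and uniqueness of $\pi$, together with the stated bound. ∎

*Proof of Theorem 4(b).* In the supremum of Theorem 3, let $n\to\infty$ with $N$ fixed. The law of $\eta_n$ converges to $\pi_N$ by part (a), and $\gamma(n/N)\to b_c$. So the distance in question is bounded by that supremum, which tends to zero as $N\to\infty$. ∎

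*Proof of Theorem 4(c).* The times at which $m_n>b$ form a renewal process with gaps distributed as $D_b$. It is aperiodic, because $D_b=1$ has positive probability. By part (a), the renewal theorem and Lemma 2.2(c),
$$\pi_N(\min\eta>b)=\frac1{S_N(b)}=\exp\Big(-\int_0^b\chi_N(s)\,ds\Big).$$
For $b<b_c$ the claim now follows from Proposition 4.2(a).

For the other case, note that for every $r$,
$$q_N(s)\le\frac{\chi_N(s)}N\le\frac rN+\mathbb P_N^o(R_s\ge r).$$
By Proposition 4.2(b) and (3.1), $\chi_N(s)/N\to\theta(s)$ at every continuity point of the monotone function $\theta$. Bounded convergence finishes the proof. ∎

## References

Aizenman, M. and Barsky, D. J. (1987). Sharpness of the phase transition in percolation models. *Comm. Math. Phys.* **108**, 489–526.

Bak, P. and Sneppen, K. (1993). Punctuated equilibrium and criticality in a simple model of evolution. *Phys. Rev. Lett.* **71**, 4083–4086.

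Durrett, R. and Remenik, D. (2011). Brunet–Derrida particle systems, free boundary problems and Wiener–Hopf equations. *Ann. Probab.* **39**, 2043–2078.

Easo, P. and Hutchcroft, T. (2023). The critical percolation probability is local. arXiv:2310.10983.

Fish, C. A. and Veerman, J. J. P. (2021). A new estimate of the cutoff value in the Bak–Sneppen model. arXiv:2111.10473.

Fournier, J. J. F. (1977). Sharpness in Young's inequality for convolution. *Pacific J. Math.* **72**, 383–397.

Gillett, A., Meester, R. and Nuyens, M. (2006). Bounds for avalanche critical values of the Bak–Sneppen model. *Markov Process. Related Fields* **12**, 679–694.

Hénard, O. (2026). Avalanche sharpness and the stationary state of the Bak–Sneppen model on $\mathbb Z^d$. arXiv:2611.21862.

Meester, R. and Znamenski, D. (2003). Limit behavior of the Bak–Sneppen evolution model. *Ann. Probab.* **31**, 1986–2002.

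Meester, R. and Znamenski, D. (2004). Critical thresholds and the limit distribution in the Bak–Sneppen model. *Comm. Math. Phys.* **246**, 63–86.

Paczuski, M., Maslov, S. and Bak, P. (1996). Avalanche dynamics in evolution, growth, and depinning models. *Phys. Rev. E* **53**, 414–443.
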